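\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fat}{\lVert Z_\bullet\rVert}
\newcommand{\co}{\colon\thinspace}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\title{A Universal Bundle for Two-Categorical Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baas, B\"okstedt and Kro proved that the geometric nerve of a good
topological $2$-category classifies principal $2$-bundles up to
concordance. We give a short and elementary proof. The fat realization
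of any simplicial space carries a universal bundle, obtained by
selecting the last vertex among those with the $m$ largest barycentric
coordinates. One explicit concordance and one explicit homotopy show
that it is universal. Goodness is needed only to pass from the fat
realization to the ordinary one.
\end{abstract}

\section{Introduction and main result}

The purpose of this paper is to give a direct proof of the following
theorem of N.A. Baas, M. B\"okstedt and T.A.
Kro~\cite[Theorem~1.1]{BBK}. As in their paper, a topological
$2$-category is a bicategory internal to spaces, and none of its
morphisms is assumed invertible. It is \emph{good} if its geometric
nerve $\Delta2\C$ is a good simplicial space, that is, if all
degeneracy maps are closed cofibrations.

\begin{Thm}\label{thm:main}
Let $2\C$ be a good topological $2$-category, and let $X$ have the
homotopy type of a CW complex. Then the concordance classes of
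principal $2\C$-bundles over $X$ are in natural bijection with
$[X,|\Delta2\C|]$.
\end{Thm}

The proof in~\cite[Sections~4, 6 and~7]{BBK} works for any good
simplicial space $Z_\bullet$ in place of $\Delta2\C$. It develops a
relative concordance theory, shows that filling horns preserves
concordance classes, arranges a topological Kan condition by the small
object argument, and finally treats bundles over discs.

None of these steps is needed here. The key idea is that the fat
realization $\fat$ already carries a universal bundle $\W$. A partition
of unity turns a bundle $\E$ into a map $f\co X\to\fat$. We write down
a concordance from $\E$ to $f^*\W$, and a homotopy from any map $g$ to
the map obtained from $g^*\W$. In both, the parameter is a rising
threshold for the barycentric coordinates. This proves more than
Theorem~\ref{thm:main}: for \emph{every} simplicial space, $\fat$
classifies bundles over every space of the homotopy type of a
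paracompact Hausdorff space, see Theorem~\ref{thm:fat}. Apart from
general topology, the only result we quote is G. Segal's comparison of
$\fat$ with $|Z_\bullet|$, and it enters after the classification is
complete.

Several ingredients are classical. The map $f$ is
Segal's~\cite[Section~4]{Segal68}. The open sets of $\W$ come from J.
Milnor's device for making a cover countable~\cite[p.~66]{MS}, and its
transition data come from the last vertex map of barycentric
subdivision~\cite{Kan}. The general plan is the one by which J.
Stasheff classifies cocycles in a topological groupoid,
see~\cite[Appendices~B and~C]{Bott} and~\cite[Section~3]{Wang}. There
the universal cocycle lives on Segal's larger, unravelled classifying
space, and comparing that space with $\fat$ is a separate problem,
studied by T. tom Dieck~\cite{tD} and Y.-S. Wang~\cite{Wang}. The
closest precursor of $\W$ is the map from $\fat$ to the unravelled
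space, due to S. Goette, which the appendix of~\cite{Wang} proposes as
a candidate homotopy inverse to the projection. Our bundle should be
seen as a cocycle counterpart of that map. What we add is the direct
proof of universality, which bypasses the comparison altogether.

Related classification theorems have been proved by other methods.
J.C. Baez and D. Stevenson treat well-pointed topological
$2$-groups~\cite{BS}. D. Berwick-Evans, P. Boavida de Brito and D.
Pavlov treat Segal spaces over manifolds, using a representability
theorem for $\infty$-sheaves~\cite{BBP}, of which Pavlov proves an
analogue for topological spaces~\cite{Pavlov}. A.V. Ershov treats
certain cover diagrams over finite complexes by
triangulation~\cite{Ershov}. We use none of these results.

In Section~\ref{sect:bundles} we recall the definitions and construct
classifying maps. In Section~\ref{sect:universal} we define $\W$.
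Section~\ref{sect:two} contains the concordance and the homotopy, and
in Section~\ref{sect:proof} we deduce Theorem~\ref{thm:main}.

\section{Principal $2\C$-bundles and classifying maps}
\label{sect:bundles}

In this section we fix notation and associate a homotopy class of maps
to a bundle. Throughout, $Z_\bullet$ is an arbitrary simplicial space
and $I=[0,1]$. For $z\in Z_n$ and $0\leq v_0\leq\dots\leq v_k\leq n$
we write $z(v_0,\dots,v_k)\in Z_k$ for the image of $z$ under the
simplicial operator induced by $j\mapsto v_j$.

An \emph{ordered open cover} of $X$ is an open cover $\{U_\alpha\}$
indexed by a partially ordered set $\I$, in which sets that meet have
comparable indices. We put $U_{\alpha_0\cdots\alpha_n}=
U_{\alpha_0}\cap\dots\cap U_{\alpha_n}$.

\begin{Def}[{\cite[Section~6]{BBK}}]
A \emph{$Z_\bullet$-bundle} $\E$ over $X$ is an ordered open cover
together with continuous maps $\phi_{\alpha_0\cdots\alpha_n}\co
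U_{\alpha_0\cdots\alpha_n}\to Z_n$, for
$\alpha_0\leq\dots\leq\alpha_n$, such that
\begin{equation}\label{eq:cocycle}
\phi_{\alpha_0\cdots\alpha_n}(x)(v_0,\dots,v_k)
=\phi_{\alpha_{v_0}\cdots\alpha_{v_k}}(x)
\end{equation}
for all $v_0\leq\dots\leq v_k$. In other words, $\phi$ is a simplicial
map from the ordered \v{C}ech complex $U_\bullet$ to $Z_\bullet$.
\end{Def}

\begin{Exa}\label{exa:2C}
An $n$-simplex of the geometric nerve $\Delta2\C$,
see~\cite{Duskin}, consists of objects $x_i$, $1$-morphisms
$x_{ij}\co x_i\to x_j$ and $2$-morphisms $x_{ijk}\co x_{ik}\Rightarrow
x_{jk}*x_{ij}$, with strictly increasing indices in $\{0,\dots,n\}$,
subject to a coherence condition for each $i<j<k<l$. A principal
$2\C$-bundle~\cite[Definition~2.1]{BBK} consists of the same data,
varying continuously over the single, double and triple intersections
of an ordered open cover, with the same condition on quadruple
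intersections. So it is a family of maps
$\phi_{\alpha_0\cdots\alpha_n}$ into $(\Delta2\C)_n$, given for
strictly increasing indices and compatible with faces. Every weakly
increasing sequence arises in exactly one way by repeating entries of a
strictly increasing one, so such a family extends uniquely to a family
satisfying~\eqref{eq:cocycle}. Thus principal $2\C$-bundles are the
same as $\Delta2\C$-bundles.
\end{Exa}

Empty members of a cover are discarded, and the names of the indices
are immaterial. Bundles pull back along continuous maps. A
\emph{concordance} between two bundles over $X$ is a bundle over
$X\times I$ which restricts to them at the two ends. This defines an
equivalence relation: to compose two concordances, glue them along the
common end and amalgamate their partially ordered index sets along the
index set of that end. We write $\Con_{Z_\bullet}(X)$ for the set of
classes. Pulling back along a homotopy gives a concordance, so
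$\Con_{Z_\bullet}$ takes homotopy equivalences to bijections.

The \emph{fat realization} is the quotient
\[
q\co\coprod_n Z_n\times\Delta^n\longrightarrow\fat
\]
by the relations $(\delta^*z,t)\sim(z,\delta_*t)$, for injective
order-preserving maps $\delta$. Thus a vertex whose coordinate is zero
may be deleted. We write $[z;t]=q(z,t)$. More generally, if
$a_0,\dots,a_n\geq0$ are not all zero, then $[z;a_0,\dots,a_n]$ denotes
the point obtained after dividing the $a_i$ by their sum. We will use
that $q$ restricts to a quotient map over any open subset, and that the
product of a quotient map with the identity of a compact Hausdorff
space is a quotient map.

From now on, paracompact spaces are assumed to be Hausdorff. Let $\E$
be a bundle over a paracompact space $X$. Choose a partition of unity
$\{\psi_\alpha\}$ whose supports form a locally finite family with
$\supp\psi_\alpha\subseteq U_\alpha$. We say that a chain
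$\alpha_0<\dots<\alpha_n$ \emph{carries} $x$ if $x\in
U_{\alpha_0\cdots\alpha_n}$ and $\psi_\alpha(x)=0$ for all other
$\alpha$. By local finiteness, the chain $\{\alpha\mid
x\in\supp\psi_\alpha\}$ carries every point in a neighborhood of $x$.

\begin{Def}
The \emph{classifying map} $f\co X\to\fat$ of $\E$ with respect to
$\{\psi_\alpha\}$ is given by
\begin{equation}\label{eq:f}
f(x)=[\phi_{\alpha_0\cdots\alpha_n}(x);
\psi_{\alpha_0}(x),\dots,\psi_{\alpha_n}(x)],
\end{equation}
where $\alpha_0<\dots<\alpha_n$ is any chain carrying $x$.
\end{Def}

By~\eqref{eq:cocycle} the indices with $\psi_\alpha(x)=0$ may be
deleted, so the choice of chain does not matter. Locally a single chain
can be used, so $f$ is continuous.

\begin{Lem}\label{lem:class}
The homotopy class of $f$ depends only on the concordance class
of~$\E$.
\end{Lem}

\begin{proof}
Two partitions of unity $\psi$ and $\psi'$ give a partition of unity
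$(1-s)\psi+s\psi'$ for the pullback of $\E$ to $X\times I$. Its
classifying map is a homotopy between those defined by $\psi$ and
$\psi'$. Next, $X\times I$ is paracompact, so every concordance has a
classifying map. This is a homotopy between classifying maps of its two
ends.
\end{proof}

\section{The universal bundle}\label{sect:universal}

In this section we construct a $Z_\bullet$-bundle over $\fat$. For
$t=(t_0,\dots,t_n)\in\Delta^n$ let
\[
\tau_1(t)\geq\tau_2(t)\geq\tau_3(t)\geq\cdots
\]
be the coordinates of $t$ in decreasing order, followed by zeros. Each
$\tau_m$ is continuous. We say that $t$ has a \emph{gap at $m$}, where
$m\geq1$, if $\tau_m(t)>\tau_{m+1}(t)$. In that case exactly $m$
coordinates exceed $\tau_{m+1}(t)$, and we select the last of the
corresponding vertices:
\[
\ell_m(t)=\max\{\,i\mid t_i>\tau_{m+1}(t)\,\}.
\]

\begin{Lem}\label{lem:last}
Suppose that $t$ has a gap at $m$.
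\begin{itemize}
\item[i)] The function $\ell_m$ is defined and constant near $t$.
\item[ii)] If $t_i>\tau_{m+1}(t)$, then $i\leq\ell_m(t)$. If $t$ also
has a gap at $m'\geq m$, then $\ell_m(t)\leq\ell_{m'}(t)$.
\item[iii)] If $\delta$ is injective and order-preserving, then
$\delta_*t$ has a gap at $m$ and
$\ell_m(\delta_*t)=\delta(\ell_m(t))$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $S=\{i\mid t_i>\tau_{m+1}(t)\}$. The strict inequalities $t_i>0$
and $t_i>t_j$, for $i\in S$ and $j\notin S$, persist near $t$. Wherever
they hold there is a gap at $m$ with the same set $S$. This proves~i).
Part~ii) holds because $\ell_m(t)=\max S$ and $S$ grows with $m$.
Part~iii) holds because $\delta_*$ only inserts zero coordinates.
\end{proof}

Inserting zeros does not change $\tau_m$, so it descends to a
continuous function on $\fat$. Define
\[
W_m=\{\,y\in\fat\mid\tau_m(y)>\tau_{m+1}(y)\,\},\qquad m=1,2,3,\dots.
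\]
These open sets cover $\fat$, since a point with exactly $m$ nonzero
coordinates lies in $W_m$. Give the indices their usual order. For
$m_0\leq\dots\leq m_k$ define
\begin{equation}\label{eq:omega}
\omega_{m_0\cdots m_k}\co W_{m_0\cdots m_k}\to Z_k,\qquad
[z;t]\mapsto z\bigl(\ell_{m_0}(t),\dots,\ell_{m_k}(t)\bigr).
\end{equation}
By Lemma~\ref{lem:last}.ii) the vertices are weakly increasing, and
by~iii) the value does not depend on the representative $(z,t)$. By~i)
the composite with $q$ is locally given by a fixed simplicial operator,
so $\omega_{m_0\cdots m_k}$ is continuous. Equation~\eqref{eq:cocycle}
is immediate from the formula.

\begin{Def}
The \emph{universal bundle} $\W$ over $\fat$ consists of the cover
$\{W_m\}$ and the maps $\omega_{m_0\cdots m_k}$.
\end{Def}

Geometrically, $W_m$ is the union of the open stars, in the barycentric
subdivision, of the barycenters of the faces with $m$ vertices. The
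vertices in~\eqref{eq:omega} may repeat, and this is why the
degeneracies of $Z_\bullet$ are needed.

\section{A concordance and a homotopy}\label{sect:two}

In this section we show that pulling back $\W$ is inverse to taking
classifying maps. Both proofs use a threshold $s$. We keep an original
vertex $i$ as long as $t_i>s$, and we admit the vertex $\ell_m(t)$ as
soon as $s>\tau_{m+1}(t)$. When both are present,
Lemma~\ref{lem:last}.ii) gives $i\leq\ell_m(t)$. So the new vertices
can always be listed after the original ones.

\begin{Prop}\label{prop:concordance}
Let $f$ be a classifying map of a bundle $\E$ over a paracompact
space~$X$. Then $\E$ is concordant to $f^*\W$.
\end{Prop}

\begin{proof}
For $x\in f^{-1}(W_m)$ put
\[
\lambda_m(x)=\max\{\,\alpha\in\I\mid
\psi_\alpha(x)>\tau_{m+1}(f(x))\,\}.
\]
If $\alpha_0<\dots<\alpha_n$ carries $x$ and
$t=(\psi_{\alpha_0}(x),\dots,\psi_{\alpha_n}(x))$, then
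$\lambda_m(x)=\alpha_{\ell_m(t)}$. Hence $x\in U_{\lambda_m(x)}$, and by
Lemma~\ref{lem:last} the index $\lambda_m(x)$ is locally constant in
$x$ and weakly increasing in $m$. Equations~\eqref{eq:cocycle},
\eqref{eq:f} and~\eqref{eq:omega} give
\begin{equation}\label{eq:pullback}
\omega_{m_0\cdots m_k}(f(x))
=\phi_{\lambda_{m_0}(x)\cdots\lambda_{m_k}(x)}(x).
\end{equation}

We construct a bundle over $X\times[-1,1]$. Its index set is
$\I\amalg\{1,2,\dots\}$, where each part keeps its order and every
element of $\I$ precedes every integer. Its open sets are
\begin{align*}
V_\alpha&=\{\,(x,s)\mid x\in U_\alpha,\ s<\psi_\alpha(x)\,\},\\
V_m&=\{\,(x,s)\mid f(x)\in W_m,\ s>\tau_{m+1}(f(x))\,\}.
\end{align*}
These sets cover. If $s\leq0$, then $(x,s)\in V_\alpha$ for any
$\alpha$ with $\psi_\alpha(x)>0$. If $s>0$, then $(x,s)\in V_m$, where
$m$ is the number of such $\alpha$. Sets that meet clearly have
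comparable indices. On the intersections define
\[
\Phi_{\alpha_0\cdots\alpha_j\,m_0\cdots m_k}(x,s)=
\phi_{\alpha_0\cdots\alpha_j\,
\lambda_{m_0}(x)\cdots\lambda_{m_k}(x)}(x),
\]
where either group of indices may be absent. The indices on the right
are weakly increasing, because on $V_\alpha\cap V_m$ we have
$\psi_\alpha(x)>s>\tau_{m+1}(f(x))$ and therefore
$\alpha\leq\lambda_m(x)$. The maps $\Phi$ are continuous since the
$\lambda_m$ are locally constant, and they satisfy~\eqref{eq:cocycle}
since $\phi$ does.

At $s=-1$ the $V_m$ are empty and the $V_\alpha$ restrict to the
$U_\alpha$, so we get $\E$. At $s=1$ the $V_\alpha$ are empty and the
$V_m$ restrict to the $f^{-1}(W_m)$, so by~\eqref{eq:pullback} we get
$f^*\W$. Rescaling the interval gives the concordance.
\end{proof}

\begin{Prop}\label{prop:homotopy}
Let $X$ be paracompact. Every map $g\co X\to\fat$ is homotopic to a
classifying map of $g^*\W$.
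\end{Prop}

\begin{proof}
Write $a_+=\max(a,0)$. For a chain $M=(m_0<\dots<m_k)$ put
$W_M=W_{m_0\cdots m_k}$. We first define a map
\[
h_M\co W_M\times\Delta^k\times I\to\fat.
\]
Given $([z;t],u,s)$ with $z\in Z_n$, form the list of vertices
\[
0,\ \dots,\ n,\quad \ell_{m_0}(t),\ \dots,\ \ell_{m_k}(t).
\]
Give the entry $i$ of the first group the weight $(t_i-s)_+$, and the
entry $\ell_{m_j}(t)$ of the second group the weight
$u_j\,(s-\tau_{m_j+1}(t))_+$.

Some weight is positive. If $s<\tau_1(t)$, there is one in the first
group. Otherwise $s\geq\tau_{m_j}(t)>\tau_{m_j+1}(t)$ for all $j$, and
there is one in the second group. By Lemma~\ref{lem:last}.ii) the
entries of positive weight form a weakly increasing sublist
$v_0,\dots,v_r$. Let $a_0,\dots,a_r$ be their weights, and set
\begin{equation}\label{eq:h}
h_M([z;t],u,s)=[z(v_0,\dots,v_r);a_0,\dots,a_r].
\end{equation}
This does not depend on the representative $(z,t)$, by
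Lemma~\ref{lem:last}.iii) and because a zero coordinate of $t$ receives
weight zero.

Since $W_M$ is open and $\Delta^k\times I$ is compact Hausdorff, it
suffices to check continuity in the variables $(z,t,u,s)$. The weights
are continuous, and by Lemma~\ref{lem:last}.i) we may work on an open
set where the list of vertices is constant. For each weakly increasing
sublist, consider the closed subset on which all weights outside the
sublist vanish. There $h_M$ is given by~\eqref{eq:h} for this fixed
sublist, since entries of weight zero do not affect the right-hand
side. So $h_M$ is continuous on each member of a finite closed cover,
and hence continuous.

Now choose a partition of unity $\{\psi_m\}$ for $g^*\W$, and define
\[
H(x,s)=h_M\bigl(g(x),(\psi_{m_0}(x),\dots,\psi_{m_k}(x)),s\bigr),
\]
where $M$ is any chain carrying $x$. An index with $\psi_m(x)=0$
contributes an entry of weight zero, so the choice of $M$ does not
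matter. Locally a single $M$ can be used, so $H$ is continuous.

At $s=0$ the first group has weights $t_i$ and the second group has
weight zero, so $H(x,0)=g(x)$. At $s=1$ the first group has weight
zero, and
\[
H(x,1)=[\omega_{m_0\cdots m_k}(g(x));
\psi'_{m_0}(x),\dots,\psi'_{m_k}(x)],
\qquad \psi'_m=\psi_m\cdot(1-\tau_{m+1}\circ g).
\]
As $\tau_{m+1}\leq\frac12$, the function $\psi'_m$ is positive exactly
where $\psi_m$ is. Dividing the $\psi'_m$ by their sum therefore gives
a partition of unity for $g^*\W$, and $H(-,1)$ is the corresponding
classifying map.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We first state the classification in its general form.

\begin{Thm}\label{thm:fat}
Let $Z_\bullet$ be any simplicial space, and let $X$ have the homotopy
type of a paracompact space. Then $g\mapsto g^*\W$ induces a natural
bijection
\[
[X,\fat]\xrightarrow{\ \cong\ }\Con_{Z_\bullet}(X).
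\]
\end{Thm}

\begin{proof}
The map is defined and natural for all spaces $X$, and both sides take
homotopy equivalences to bijections. So we may assume that $X$ is
paracompact. By Lemma~\ref{lem:class}, taking classifying maps defines
a map in the opposite direction. It is a two-sided inverse by
Propositions~\ref{prop:concordance} and~\ref{prop:homotopy}.
\end{proof}

To change realizations we use the following standard fact.

\begin{Thm}[{Segal, \cite[Proposition~A.1(iv)]{Segal74}}]
\label{thm:Segal}
If $Z_\bullet$ is good, then the quotient map
$p\co\fat\to|Z_\bullet|$ is a homotopy equivalence.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
CW complexes are paracompact~\cite{Miyazaki}. So if $X$ has the
homotopy type of a CW complex and $Z_\bullet$ is good,
Theorems~\ref{thm:fat} and~\ref{thm:Segal} give natural bijections
\[
\Con_{Z_\bullet}(X)\cong[X,\fat]\cong[X,|Z_\bullet|].
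\]
Take $Z_\bullet=\Delta2\C$. By Example~\ref{exa:2C}, the left-hand side
is the set of concordance classes of principal $2\C$-bundles over $X$.
\end{proof}

\begin{Rem}
This is the bijection described in~\cite{BBK}, which sends a bundle
$\phi\co U_\bullet\to Z_\bullet$ to the class determined by
$X\xleftarrow{\simeq}|U_\bullet|\xrightarrow{|\phi|}|Z_\bullet|$. By
naturality it is enough to see this when $X$ is a CW complex. Apply
formula~\eqref{eq:f} to the identity of $U_\bullet$ and project to the
ordinary realization. The result is a section $\sigma$ of
$|U_\bullet|\to X$, and $p\circ f=|\phi|\circ\sigma$.
\end{Rem}

\end{document}
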